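# Orthologic with Axioms in Time $n^3/2^{\Omega(\sqrt{\log n})}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guilloud and Kunčak showed that entailment in orthologic from $k$ axioms, on inputs of size $n$, is decidable in time $O(n^2k)$. We give a deterministic algorithm with running time $n^2k/2^{\Omega(\sqrt{\log k})}$. In the worst case this beats the cubic bound by more than any power of $\log n$. The main tool is a data structure for the Boolean product of two matrices that both grow one entry at a time. It gives the same saving for CFL reachability. We also obtain polynomial savings when the axioms are much smaller than the goal. Finally, we show that a polynomial saving on all inputs would give one for two-way pushdown automata.

## 1. Introduction

An *ortholattice* is a bounded lattice with an order-reversing involution $\neg$ such that $x\wedge\neg x=0$. An instance of the *entailment problem* consists of a set $A$ of $k\ge1$ axioms $a_j\le b_j$ and a goal $\varphi\le\psi$. All terms are built from variables and $\wedge,\vee,\neg,0,1$. We must decide whether $A\models\varphi\le\psi$, that is, whether every ortholattice valuation satisfying $A$ satisfies the goal. This is the uniform word problem for ortholattices. It is equivalent to provability in the sequent calculus of [GK].

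Let $n$ be the size of the instance and $h$ the total size of the axioms, so $k\le h\le n$. All algorithms are deterministic and run on a word RAM with $O(\log n)$-bit words. Logarithms are binary.

### Previous results

Meinander [Me] proved that entailment is decidable in polynomial time. For lattices, see Cosmadakis [Cos]. Guilloud and Kunčak [GK] proved a partial cut elimination theorem and derived the bound $O(n^2k)$, which is cubic in the worst case. Their search procedure was later corrected, with the same bound (see [HGK]). In 2026, de Haldat, Guilloud and Kunčak [HGK] achieved this time in $O(n^2)$ space, and describe it as the best known time bound.

The obstacle is the "cubic bottleneck" familiar from two-way nondeterministic pushdown automata (2NPDA) [AHU] and context-free language (CFL) reachability. To my knowledge, only polylogarithmic factors have been saved for those problems [Ry, Ch, Ma]; see the November 2026 account in [BM]. The latest bound for CFL reachability on $N$ vertices is $O(N^3(\log\log N)^2/\log^2N)$ [Ma].

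Larsen and Williams [LW] save a factor $2^{\Omega(\sqrt{\log N})}$, with randomization, for online Boolean matrix-vector multiplication. There the matrix is fixed and whole vectors arrive. In proof search, both factors change one entry at a time, and each change may depend on the consequences of the previous one. So their theorem does not apply directly.

### New results

Throughout, $c=1/201$.

**Theorem 1.** Entailment is decidable in time
$$O\!\left(n^2k\big/2^{c\sqrt{\log k}}\right),$$
and hence in time $O(n^3/2^{c\sqrt{\log n}})$. The same holds for the uniform word problem for lattices.

In the *incremental product problem*, Boolean matrices $X$ of size $n\times k$ and $Y$ of size $k\times n$ start at zero. An update changes one entry of either matrix from 0 to 1. Before receiving the next update, we must report the entries of the Boolean product $XY$ that have just become 1.

**Theorem 2.** For $k\le n$, any sequence of updates can be processed in total time $O(n^2k/2^{c\sqrt{\log k}})$.

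**Corollary 3.** For each fixed grammar, all-pairs CFL reachability on $N$ vertices takes time $O(N^3/2^{c\sqrt{\log N}})$. So does membership of a word of length $N$ in any fixed 2NPDA language.

**Theorem 4.** Fix $0<\mu\le1$ and $\rho\ge2$ such that an $N\times N^\mu$ and an $N^\mu\times N$ Boolean matrix can be multiplied in time $O(N^\rho)$. For terms given as trees, as in [GK], entailment is decidable in time
$$O\big((nhk+n^\rho+kn^{\rho-\mu})\log n\big).$$

By [VXXZ] we may take $\mu=0.32$ and $\rho=2+\varepsilon$ for any $\varepsilon>0$. Axioms of total size up to $n^{0.32}$ can therefore be handled in time $O(n^{2+\varepsilon})$ for every $\varepsilon>0$, where the previous bound was up to $n^{2.32}$. More generally, Theorem 4 beats $n^2k$ by a polynomial factor whenever $k\ge n^{\Omega(1)}$ and $h\le n^{1-\Omega(1)}$.

**Theorem 5.** Pushdown reachability reduces in linear time to entailment, using only $\wedge$ and $\vee$.

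Theorem 1 does not reach $O(n^{3-\varepsilon})$. By Theorem 5, doing so would give a truly subcubic algorithm for every 2NPDA language, and none has been found since [AHU]. Theorem 1 is also purely asymptotic: its constants are impractical, and I bound its space only by its time.

## 2. From entailment to incremental products

Put all terms in negation normal form, which takes linear time. Let $u_j$ and $w_j$ be the roots of the syntax trees for $\neg a_j$ and $b_j$, respectively. Let $S_0$ be the set of nodes of these $2k$ trees. Let $G$ be any further forest of terms in negation normal form, and put $S=S_0\sqcup G$. A node also denotes the term rooted at it.

Let $\perp$ be the least symmetric relation on $S$ closed under these rules.

- **R1.** $x\perp y$ if $x$ is labelled $0$, or if $x$ and $y$ are complementary literals.
- **R2.** If $x=x_1\wedge x_2$ and $x_i\perp y$ for some $i$, then $x\perp y$.
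- **R3.** If $x=x_1\vee x_2$ and $x_i\perp y$ for both $i$, then $x\perp y$.
- **R4.** If $x\perp x$, then $x\perp y$ for all $y$.
- **R5.** If $x\perp u_j$ and $w_j\perp y$ for some $j$, then $x\perp y$.

The next lemma is a variant of the cut elimination theorem of [GK]. We include a short proof, using Goldblatt's orthogonality semantics [Gb] and Okada's method [Ok].

**Lemma 6.** For $x,y\in S$, we have $x\perp y$ if and only if $A\models x\le\neg y$.

*Proof.* The rules are sound. For R4, $x\le\neg x$ forces $x=0$. For R5, we have $x\le a_j\le b_j\le\neg y$. The other cases are immediate.

For the converse, write $D^\perp=\{x: x\perp y\text{ for all }y\in D\}$. The sets of the form $D^\perp$ form a lattice whose meet is intersection, with top $S$ and bottom $S^\perp$. The map $D\mapsto D^\perp$ is an order-reversing involution on this lattice. By R4, $D\cap D^\perp\subseteq S^\perp$. So it is an ortholattice.

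Interpret a variable $z$ as $D_z^{\perp\perp}$, where $D_z$ is the set of leaves labelled $z$. Write $[t]$ for the value of a term $t$. We claim that $x\in[x]$ for each node $x$. For leaves this follows from the definitions and R1. By R2, a set $D^\perp$ containing either child of a conjunction contains the conjunction. By R3, a set $D^\perp$ containing both children of a disjunction contains the disjunction. The claim follows by induction.

Consequently $[x]^\perp\subseteq\{x\}^\perp$. In particular,
$$[a_j]=[u_j]^\perp\subseteq\{u_j\}^\perp,\qquad [b_j]^\perp\subseteq\{w_j\}^\perp .$$
R5 now gives $[a_j]\subseteq[b_j]^{\perp\perp}=[b_j]$, so the valuation satisfies $A$. If $A\models x\le\neg y$, then $x\in[x]\subseteq[y]^\perp\subseteq\{y\}^\perp$. ∎

**Proof of Theorem 1 from Theorem 2.** Let $G$ consist of the trees for $\varphi$ and $\neg\psi$. By Lemma 6, the goal follows from $A$ exactly when their roots are related by $\perp$.

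Keep a table of derived ordered pairs and a queue of those not yet processed. Start with the instances of R1. Process each pair $(x,y)$ once, as follows.

1. Derive $(y,x)$.
2. Apply R2 or R3 at the parent of $x$, if there is one, looking up the other child in the table.
3. If $x=y$, apply R4.
4. If $y=u_j$, set $X[x,j]=1$. If $x=w_j$, set $Y[j,y]=1$. Derive every pair reported as a new entry of $XY$.

Step 4 implements R5, so the final table is $\perp$. The work outside the data structure is $O(n^2)$, which is within the claimed bound.

Every lattice $L$ is a sublattice of an ortholattice. To see this, place $L$ beside an incomparable copy of its order dual, add a new top and bottom, and let $\neg$ exchange the copies. So for terms using only $\wedge$ and $\vee$, entailment in lattices and in ortholattices coincide. ∎

**Proof of Corollary 3.** Normalize the grammar so that each right-hand side is empty, one terminal, or two nonterminals. Keep a reachability matrix for each nonterminal and an instance of Theorem 2 for each binary production. Saturate with a queue as above.

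A fixed 2NPDA on a word of length $N$ has $O(N)$ pairs (state, head position). Acceptance is CFL reachability on these pairs, for a fixed grammar describing valid stack behaviour. ∎

## 3. Incremental Boolean products

We first treat $m\times m$ matrices, where $m$ is a sufficiently large power of 16. Put
$$g=2^{\lfloor\sqrt{\log m}/200\rfloor}\ge2,\qquad p=\sqrt m,\qquad \delta=g^{-6},\qquad \eta=g^{-8},\qquad d=g^{12}.$$
Every fixed power of $g$ is $m^{o(1)}$. The notation $\tilde O$ hides powers of $\log m$. We aim for total time $\tilde O(m^3/g)$.

We use one external result.

**Fact** (Coppersmith [Cop]; see [Wi] for the implementation). An $N\times N^{0.1}$ and an $N^{0.1}\times N$ zero-one matrix can be multiplied over the integers in deterministic time $N^2(\log N)^{O(1)}$.

By splitting entries into bits, the same bound holds for nonnegative entries of $O(\log N)$ bits.

Sections 3.1–3.3 adapt known techniques to list small intersections with a fixed family of sets. Section 3.4 contains the main new step, which uses this to handle growing sets.

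### 3.1 Counting disjoint sets in batches

This lemma follows the method of Chan and Williams [CW]. It uses a small-bias space of Alon, Goldreich, Håstad and Peralta [AGHP].

**Lemma 7.** Suppose we are given $e\le m$ sets $\alpha\subseteq[d]$ and $f\le m$ batches, each a list of at most $g^8$ sets $\beta\subseteq[d]$. In time $\tilde O(ef+m^{5/4})$ we can compute, for every $\alpha$ and every batch, how many members of the batch are disjoint from $\alpha$.

*Proof.* Let $q=g^{20}$. Identify the additive group of $\mathbb F_q$ with $\mathbb F_2^{\log q}$, with its dot product. For $\xi,\zeta\in\mathbb F_q$ and $J\subseteq[d]$, define
$$K_{\xi,\zeta}=\{\ell\in[d]:\langle\xi^{\ell-1},\zeta\rangle=1\},\qquad F(J)=\sum_{\xi,\zeta}(-1)^{|J\cap K_{\xi,\zeta}|}.$$
The sum over $\zeta$ is $q$ if $\sum_{\ell\in J}\xi^{\ell-1}=0$, and is zero otherwise. Hence $F(\emptyset)=q^2$. Counting roots gives $0\le F(J)<qd$ for $J\ne\emptyset$.

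Fix $\alpha$ and a batch, and let $\Sigma=\sum_\beta F(\alpha\cap\beta)$. The members meeting $\alpha$ contribute less than $g^8qd=q^2$ in total. So the desired count is $\lfloor\Sigma/q^2\rfloor$. Moreover $0\le\Sigma\le g^{48}<2^L$, where $L=48\log g+1$. It therefore suffices to compute $\Sigma$ modulo $2^L$.

Writing $-1=1-2$ and expanding gives $F(J)=\sum_{T\subseteq J}c_T$, where
$$c_T=(-2)^{|T|}\cdot\#\{(\xi,\zeta):T\subseteq K_{\xi,\zeta}\}.$$
Thus
$$\Sigma\equiv\sum_{|T|<L}\big(c_T\,\mathbf 1[T\subseteq\alpha]\big)\cdot\#\{\beta\text{ in the batch}:T\subseteq\beta\}\pmod{2^L}.$$
The number $R$ of terms satisfies
$$R\le d^L\le2^{588\log^2g}\le m^{1/40}.$$

These sums are the entries of the product of an $e\times R$ and an $R\times f$ matrix. We construct both matrices, with entries reduced modulo $2^L$, in time $mRg^{O(1)}=O(m^{5/4})$. We then apply the Fact to tiles with $N=m^{1/4}$. This takes time $\tilde O((e+m^{1/4})(f+m^{1/4}))$, as required. ∎

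### 3.2 Estimating intersection sizes

To avoid random sampling, we use an energy argument in the style of Frieze and Kannan [FK].

**Lemma 8.** A matrix $M\in\{0,1\}^{p\times m}$ can be preprocessed in time $m^{2+o(1)}$ so that the following holds. Given any $v\in\{0,1\}^m$, in time $m^{1+o(1)}$ we can estimate $Mv$ so that at most $\eta p$ coordinates have error greater than $\delta m/2$.

*Proof.* Let $\gamma=\eta\delta^2/4$. Maintain a matrix $B$ of linearly independent rows of $M$, initially empty. Let $\Pi$ be the orthogonal projection onto their span, and let $E=M(I-\Pi)$. While some row $e$ of $E$, read as a column vector, satisfies $\|Ee\|^2>\gamma^2pm^2$, add the corresponding row of $M$ to $B$.

Such a step adds $ee^{\mathsf T}/\|e\|^2$ to $\Pi$. Since $\|e\|^2\le m$, it decreases $\|E\|_F^2$ by
$$\|Ee\|^2/\|e\|^2>\gamma^2pm.$$
Initially $\|E\|_F^2\le pm$. So there are at most $\gamma^{-2}=g^{O(1)}$ steps.

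At termination,
$$\|E\|_{\rm op}^4\le\|EE^{\mathsf T}\|_F^2=\sum_e\|Ee\|^2\le\gamma^2p^2m^2.$$
Hence $\|Ev\|^2\le\gamma pm^2=\eta p(\delta m/2)^2$ for every $v\in\{0,1\}^m$. The estimate
$$M\Pi v=(MB^{\mathsf T})(BB^{\mathsf T})^{-1}(Bv)$$
therefore has the required accuracy. If $B$ is empty, the estimate is zero.

We use exact rational arithmetic. Since $B$ has $g^{O(1)}$ rows, Cramer's rule shows that all numbers have $g^{O(1)}\log m=m^{o(1)}$ bits. Each preprocessing step computes $EE^{\mathsf T}$ in time $p^2m^{1+o(1)}=m^{2+o(1)}$. Evaluating the estimate from right to left takes time $m^{1+o(1)}$. ∎

### 3.3 Listing small intersections

The next lemma uses the idea of Larsen and Williams [LW] of storing a few expensive past queries. We need it to return whole intersections, at a small cost per returned list.

**Lemma 9.** Let $\mathcal G$ be a fixed indexed family of $p$ subsets of $[m]$. There is a data structure with the following behaviour on a query $(U,V)$, where $U\subseteq\mathcal G$ and $V\subseteq[m]$.

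- It chooses $U'\subseteq U$ and returns the exact list of $P\cap V$ for every $P\in U'$.
- At most $\eta p$ members $P\in U\setminus U'$ satisfy $|P\cap V|\le\delta m$.

If $t$ queries return $\lambda$ lists altogether, the total time, including preprocessing, is
$$\tilde O(t\eta pm+\lambda m/g^2)+m^{2+o(1)}.$$

*Proof.* Preprocess the incidence matrix of $\mathcal G$ by Lemma 8. Maintain a *pool* $V_1,\dots,V_r$ of past query sets, initially empty. For each $P\in\mathcal G$ maintain a set $\alpha_P\subseteq[r]$, and define
$$C_P=[m]\setminus\bigcup_{\ell\in\alpha_P}V_\ell .$$
Store the list $E_P=P\setminus C_P$. For each $v\in[m]$ store $\beta_v=\{\ell:v\in V_\ell\}$. Then $v\in C_P$ exactly when $\alpha_P\cap\beta_v=\emptyset$. We show below that $r\le d$, so Lemma 7 can count the elements of $C_P$ in batches of elements of $V$.

A query has four steps.

1. Estimate each $|P\cap V|$ by Lemma 8. Let $U'$ consist of the members of $U$ with estimate at most $3\delta m/2$.
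2. Split $V$ into at most $m/g^8$ batches of size at most $g^8$. Use Lemma 7 to compute $|C_P\cap V|$ for each $P\in U'$. Call $P$ *easy* if this number is at most $m/g^4$, and *hard* otherwise.
3. Split $V$ into at most $m/g^2$ batches of size at most $g^2$. Apply Lemma 7 to the easy sets only. For each easy $P$, scan $E_P$ and the batches that meet $C_P$. Return the distinct scanned elements that lie in $P\cap V$.
4. For each hard $P$, compute and return $P\cap V$ directly, in time $O(m)$. Let $H$ be the family of hard sets with $|P\cap V|\le2\delta m$. If $|H|\ge\eta p$, append $V$ to the pool. In that case, for each $P\in H$, add the new index to $\alpha_P$ and merge $P\cap V$ into $E_P$.

The lists in step 3 are exact because $P\subseteq C_P\cup E_P$. A member of $U\setminus U'$ with $|P\cap V|\le\delta m$ has estimation error greater than $\delta m/2$. So there are at most $\eta p$ such members.

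Whenever $\alpha_P$ gains an index, $C_P$ loses more than $m/g^4$ elements and $E_P$ gains at most $2\delta m$. Therefore
$$|\alpha_P|\le g^4,\qquad |E_P|\le2\delta mg^4=2m/g^2.$$
Each pool index belongs to at least $\eta p$ of the sets $\alpha_P$. So $r\eta p\le pg^4$, which gives $r\le d$.

It remains to bound the time. Note that $m^{5/4}=O(\eta pm)$. Steps 1 and 2 cost $\tilde O(\eta pm)$. In step 3, each easy set requires scanning at most $m/g^4$ batches. So step 3 costs $\tilde O(m^{5/4})$, plus $\tilde O(m/g^2)$ per easy set.

A hard set outside $H$ has estimation error greater than $\delta m/2$. So if the pool does not grow, there are at most $2\eta p$ hard sets, and step 4 costs $O(\eta pm)$. The pool grows at most $d$ times, and step 4 then costs $\tilde O(pm)$. Summing these costs proves the bound. ∎

### 3.4 Unions of growing sets

**Lemma 10.** Let $Y_1,\dots,Y_m,Z_1,\dots,Z_m\subseteq[m]$ be initially empty. Consider two online operations.

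- $\mathrm{Insert}(j,v)$ adds a new element $v$ to $Y_j$.
- $\mathrm{Union}(i,j)$ replaces $Z_i$ by $Z_i\cup Y_j$ and reports the new elements of $Z_i$.

If Union is called at most once for each pair $(i,j)$, all operations can be performed in total time $\tilde O(m^3/g)$.

*Proof.* The difficulty is that $Y_j\setminus Z_i$ can both grow and shrink. We cut $Y_j$ into fixed pieces $P$. Each $P\setminus Z_i$ can only shrink, so it needs to be listed only once, when it has become small.

**Chunks and snapshots.** Cut each $Y_j$, in insertion order, into *chunks* of exactly $m/g$ elements and a *buffer* of fewer than $m/g$ elements. A chunk is created whenever a buffer fills. There are at most $gm$ chunks in total.

A *snapshot* of $i$ is a frozen copy of $[m]\setminus Z_i$. Take one for each $i$ at the start. At the end of $\mathrm{Union}(i,j)$, take a new snapshot if $Z_i$ has gained more than $\delta m$ elements since the last one. The latest snapshot of $i$ is called *current*. There are at most $g^6m$ snapshots in total.

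Chunks and snapshots count as distinct objects even when they are equal as sets. Arrange the chunks in groups of $p$, in order of creation. Do the same, separately, for the snapshots. When a group becomes full, build the structure of Lemma 9 for it.

**The table.** For each chunk $P$ and index $i$, the entry $T[P,i]$ is initially undefined. It is assigned at most once, and its value is then the list $P\cap V$ for some snapshot $V$ of $i$. Since $Z_i$ only grows, a defined entry always satisfies
$$P\setminus Z_i\subseteq T[P,i]\subseteq P. \tag{1}$$
Entries are assigned on two occasions.

- *A snapshot $V$ of $i$ is created.* Query each full chunk group with $(U,V)$, where $U$ consists of its chunks $P$ with $T[P,i]$ undefined.
- *A chunk $P$ is created.* Query each full snapshot group with $(U,P)$, where $U$ consists of its current snapshots.

In both cases, store all returned lists in the corresponding entries. For the one incomplete group, define $U$ in the same way, and compute and store all the intersections directly.

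Call a chunk-snapshot pair $(P,V)$ a *miss* if it was submitted in a query and no list was returned, although $|P\cap V|\le\delta m$. Between operations the following holds.

> **(2)** If $T[P,i]$ is undefined and $V$ is the current snapshot of $i$, then $|P\cap V|>\delta m$ or $(P,V)$ is a miss.

Indeed, when the later of $P$ and $V$ was created, $V$ was current and the entry was undefined. The pair was not handled directly, since the entry is still undefined. So it was submitted in a query and no list was returned.

**Cost of the table.** The number of queries is at most
$$2(gm)(g^6m)/p=2g^7m^2/p.$$
Each causes at most $\eta p$ misses, so there are at most $2m^2/g$ misses. Each returned list fills a new entry, so at most $gm^2$ lists are returned. There are $O(g^6m/p)=m^{1/2+o(1)}$ groups. By Lemma 9 their total cost is
$$\tilde O\!\left(\frac{g^7m^2}{p}\cdot\eta pm+gm^2\cdot\frac m{g^2}\right)+m^{5/2+o(1)}=\tilde O(m^3/g).$$
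Creating the chunks and snapshots and handling the incomplete groups costs $O(g^6m\cdot pm)=m^{5/2+o(1)}$.

**Performing a union.** Store $Z_i$ as a bit array. To perform $\mathrm{Union}(i,j)$, first scan the buffer of $Y_j$. Then, for each chunk $P$ of $Y_j$, scan $T[P,i]$ if it is defined, and scan $P$ otherwise. Add and report every scanned element not yet in $Z_i$. This is correct by (1).

Buffers and table lookups cost $O(m^2(m/g+g))$ in total. Each stored list is scanned at most once, because $(P,i)$ determines $(i,j)$. So scanning stored lists costs no more, up to a constant factor, than producing them.

By (2), a scan of a whole chunk $P$ has one of two causes, where $V$ is the current snapshot of $i$.

- *The pair $(P,V)$ is a miss.* Each miss causes at most one scan. The total cost is $O((m^2/g)(m/g))$.
- *We have $|P\cap V|>\delta m$.* After the operation $Z_i$ contains $P\cap V$, none of which it contained when $V$ was taken. So the operation ends with a new snapshot. There are at most $g^6m$ such operations, and each spends $O(m)$ time scanning chunks.

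All these costs are $\tilde O(m^3/g)$. ∎

### 3.5 Proof of Theorem 2

For $m\times m$ matrices, run Lemma 10 with $Y_j$ representing row $j$ of $Y$. Setting $Y[j,v]=1$ calls $\mathrm{Insert}(j,v)$. Setting $X[i,j]=1$ calls $\mathrm{Union}(i,j)$, and each reported $v$ gives a product entry $(i,v)$. Run a second copy in the same way for $Y^{\mathsf T}X^{\mathsf T}$, and transpose its reports.

Every reported entry equals 1 in $XY$. Conversely, suppose $X[i,j]=Y[j,v]=1$. If $X[i,j]$ was set later, the first copy has reported $(i,v)$ by the end of that update. If $Y[j,v]$ was set later, the second copy has. A bit table removes repeated reports. The total time is $\tilde O(m^3/g)$.

For the general case, let $m$ be the least power of 16 with $m\ge k$. Pad with zeros, and split the rows of $X$ and the columns of $Y$ into blocks of size $m$. Use one square instance for each of the $O(n^2/m^2)$ pairs of blocks, and pass each update to the instances containing it. The total time is
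$$\tilde O(n^2m/g)=O\big(n^2k/2^{c\sqrt{\log k}}\big),$$
since $c<1/200$. If $k$ is below the constant needed for $m$ to be sufficiently large, simply spend $O(n)$ time per update. ∎

## 4. Polynomial savings for small axiom sets

We now prove Theorem 4. Only R4 prevents us from handling all pairs of goal nodes with a single offline matrix product. As in Bruns's treatment of free ortholattices [Br], we first replace subterms equal to a constant. The task is to find them cheaply.

Compute $\perp$ on $S_0$ once, in time $O(h^2k)\subseteq O(nhk)$. Call a node $x\in G$ *bad* if $A\models x\le0$ and $x$ is not a leaf labelled $0$. Put
$$C(s)=shk+s^\rho+ks^{\rho-\mu}.$$
The function $C(s)/s$ is nondecreasing.

**Lemma 11.** Given a forest $G$ with $s$ nodes, in time $O(C(s))$ we can either find a bad node, or certify that there is none and compute $\perp$.

*Proof.* Define $\perp_0$ like $\perp$, but allow R4 only for $x\in S_0$. Rules concluding a pair within $S_0$ have their premises within $S_0$. So these pairs are already known.

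Next process the nodes $x\in G$, children first. A rule concluding a pair $\{x,y\}$ with $y\in S_0$ has only three kinds of premise: pairs within $S_0$, pairs of a child of $x$ with a node of $S_0$, and pairs of $x$ with a node of $S_0$. The first two kinds are known. For fixed $x$ this leaves a Horn system of size $O(hk)$, which is solvable in linear time [DG].

Finally consider pairs within $G$. All premises of R5 are now known. Its conclusions are given by one $s\times k$ by $k\times s$ Boolean product and its transpose. This costs $O(\lceil k/s^\mu\rceil s^\rho)$. Rules R1–R3 are then evaluated by dynamic programming, children first, in time $O(s^2)$.

If $x\perp_0x$ for some $x\in G$ other than a $0$-leaf, then $x$ is bad by soundness. Otherwise $\perp_0$ is closed under all of R4, because R1 covers the $0$-leaves. Then $\perp_0$ equals $\perp$, and Lemma 6 shows that no node is bad. ∎

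**Proof of Theorem 4.** Replacing the subtree at a bad node by a $0$-leaf preserves the values of all remaining nodes in every model of $A$. We remove all bad nodes from the trees for $\varphi$ and $\neg\psi$ in this way. One further call to Lemma 11 then decides the instance.

Decompose the original trees into *heavy paths*, by joining each internal node to a child with a largest subtree. For a path $\pi$, let $n_\pi$ be the original size of the subtree at its top. Each root-to-leaf path meets $O(\log n)$ heavy paths, so $\sum_\pi n_\pi=O(n\log n)$.

Process the paths from the bottom up. When we reach $\pi$, the subtrees hanging from it contain no bad nodes. We work on $\pi$ in rounds. In a round, for $s=1,2,4,\dots$, take the highest remaining node of $\pi$ whose current subtree has at most $s$ nodes, and apply Lemma 11 to that subtree. The node is found in time $O(s)$ by walking up $\pi$ and adding the stored sizes of the hanging subtrees. If a bad node is found, replace it and start a new round. If the subtree at the top of $\pi$ passes the test, then $\pi$ is finished.

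A bad node found at stage $s\ge2$ lies on $\pi$, strictly above the node tested at stage $s/2$. Its subtree therefore has more than $s/2$ nodes, and replacing it deletes at least $s/2$ nodes. A bad node can be found at stage $s=1$ only in the first round, since afterwards the bottom of $\pi$ is a $0$-leaf. Every stage has $s\le2n_\pi$.

It follows that the values of $s$, over all stages of all rounds, sum to $O(n_\pi)$. Since $C(s)/s$ is nondecreasing and $C(2n)=O(C(n))$, the path costs $O(n_\pi C(n)/n)$. Summing over all paths gives $O(C(n)\log n)$. ∎

## 5. The reduction from pushdown reachability

A pushdown system has a state set $Q$, a stack alphabet $\Gamma$, and transitions labelled $\mathrm{nop}$, $\mathrm{push}\,\sigma$ or $\mathrm{pop}\,\sigma$, with $\sigma\in\Gamma$. Write $u\leadsto v$ if there is a run from $u$ to $v$ that starts and ends with an empty stack. This is the least reflexive and transitive relation that contains the nop transitions and satisfies
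$$u\xrightarrow{\mathrm{push}\,\sigma}u'\leadsto v'\xrightarrow{\mathrm{pop}\,\sigma}v\quad\Longrightarrow\quad u\leadsto v.$$
Pushdown reachability asks whether $s\leadsto t$ for given states $s$ and $t$.

We represent each stack symbol by a lattice polynomial. The idea that monotone maps become polynomials in a larger lattice appears in Goldstern [Gs].

**Proof of Theorem 5.** Take variables $x_u$ for $u\in Q$, variables $z_\sigma$ for $\sigma\in\Gamma$, and $y_1,y_2,y_3$. Define
$$f_\sigma(x)=\big(((x\vee y_1)\wedge y_2)\vee z_\sigma\big)\wedge y_3.$$
For each transition from $u$ to $v$, add one axiom:

| Label | Axiom |
|---|---|
| nop | $x_u\le x_v$ |
| push $\sigma$ | $x_u\le f_\sigma(x_v)$ |
| pop $\sigma$ | $f_\sigma(x_u)\le x_v$ |

The goal is $x_s\le x_t$. Each $f_\sigma$ is monotone, so by induction $u\leadsto v$ implies $A\models x_u\le x_v$.

For the converse, let $\bar Q$ be a copy of $Q$. Call a subset of $Q\sqcup\bar Q\sqcup\Gamma\sqcup\{*\}$ *closed* if it satisfies two conditions.

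- If it contains $*$ and $u\in Q$, then it contains $\bar u$.
- If it contains $\sigma$ and $\bar v$, then it contains every $u$ such that $u\leadsto u'\xrightarrow{\mathrm{push}\,\sigma}v$ for some $u'$.

The closed sets form a lattice. Its meet is intersection, and its join is the closure of the union. Assign the closed sets
$$y_1=\{*\},\quad y_2=\bar Q,\quad y_3=Q,\quad z_\sigma=\{\sigma\},\quad x_v=\{u:u\leadsto v\}.$$
For $D\subseteq Q$ we have $(D\vee y_1)\wedge y_2=\bar D$, and hence
$$f_\sigma(D)=\{u: u\leadsto u'\xrightarrow{\mathrm{push}\,\sigma}v\text{ for some }u'\in Q,\ v\in D\}.$$
The nop axioms hold by transitivity of $\leadsto$. The push axioms hold because $v\in x_v$. The pop axioms hold by the displayed rule for $\leadsto$ and transitivity.

This lattice embeds in an ortholattice, as in Section 2. So $A\models x_s\le x_t$ implies $s\in x_s\subseteq x_t$, that is, $s\leadsto t$. ∎

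A fixed 2NPDA on a word of length $N$ gives a pushdown system with $O(N)$ states and transitions. An $O(n^{3-\varepsilon})$ entailment algorithm would therefore recognize every 2NPDA language in time $O(N^{3-\varepsilon})$.

The reduction rewrites each transition separately, so it also runs in linear time on a multitape Turing machine. A recent preprint [BM] proves that, for every $\varepsilon>0$, no deterministic multitape Turing machine decides pushdown reachability on inputs of size $N$ in time $O(N^{2-\varepsilon})$. By Theorem 5, that lower bound transfers to entailment in lattices and ortholattices.

## References

- [AGHP] N. Alon, O. Goldreich, J. Håstad, R. Peralta. Simple constructions of almost $k$-wise independent random variables. *Random Structures & Algorithms* 3, 1992.
- [AHU] A. Aho, J. Hopcroft, J. Ullman. Time and tape complexity of pushdown automaton languages. *Information and Control* 13, 1968.
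- [BM] A. R. Balasubramanian, R. Majumdar. Pushdown reachability requires $N^2$ time on multitape Turing machines. arXiv:2611.27814, 2026.
- [Br] G. Bruns. Free ortholattices. *Canadian J. Math.* 28, 1976.
- [Ch] S. Chaudhuri. Subcubic algorithms for recursive state machines. POPL 2008.
- [Cop] D. Coppersmith. Rapid multiplication of rectangular matrices. *SIAM J. Comput.* 11, 1982.
- [Cos] S. Cosmadakis. The word and generator problems for lattices. *Information and Computation* 77, 1988.
- [CW] T. Chan, R. Williams. Deterministic APSP, orthogonal vectors, and more: quickly derandomizing Razborov–Smolensky. SODA 2016.
- [DG] W. Dowling, J. Gallier. Linear-time algorithms for testing the satisfiability of propositional Horn formulae. *J. Logic Programming* 1, 1984.
- [FK] A. Frieze, R. Kannan. Quick approximation to matrices and applications. *Combinatorica* 19, 1999.
- [Gb] R. Goldblatt. Semantic analysis of orthologic. *J. Philosophical Logic* 3, 1974.
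- [GK] S. Guilloud, V. Kunčak. Orthologic with axioms. POPL 2024. arXiv:2307.07569.
- [Gs] M. Goldstern. Interpolation of monotone functions in lattices. *Algebra Universalis* 36, 1996.
- [HGK] V. de Haldat, S. Guilloud, V. Kunčak. Orthologic for SAT solving. arXiv:2605.16421, 2026.
- [LW] K. G. Larsen, R. Williams. Faster online matrix-vector multiplication. SODA 2017. arXiv:1605.01695.
- [Ma] R. Majumdar. Beating Rytter's bound: all-pairs CFL reachability in $O(n^3(\log\log n)^2/(\log n)^2)$ time. 2026. Cited from [BM].
- [Me] A. Meinander. A solution of the uniform word problem for ortholattices. *Math. Structures in Computer Science* 20, 2010.
- [Ok] M. Okada. A uniform semantic proof for cut-elimination and completeness of various first and higher order logics. *Theoretical Computer Science* 281, 2002.
- [Ry] W. Rytter. Fast recognition of pushdown automaton and context-free languages. *Information and Control* 67, 1985.
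- [VXXZ] V. Vassilevska Williams, Y. Xu, Z. Xu, R. Zhou. New bounds for matrix multiplication: from alpha to omega. SODA 2024.
- [Wi] R. Williams. Nonuniform ACC circuit lower bounds. *J. ACM* 61, 2014.
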